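\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newtheorem{theorem}{Theorem}
\newtheorem{pr}{Proposition}

\begin{document}

\begin{center}
{\Large \bf A short proof of orthogonality for the elliptic\\[1mm]
cn- and dn-polynomials on the unit circle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Zhedanov's theorem that the Szeg\H{o} polynomials
whose reflection parameters alternate between the Jacobi functions $\cn$ and
$\dn$ are orthogonal with respect to an explicit dense point measure. We show,
by an induction that uses one addition formula, that the scalar product of
such a polynomial with any monomial factorizes. The orthogonality relations
and the norms of both families are read off from the factors, and the
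coefficients of the polynomials from the poles. The same proof covers the
finite systems on regular polygons.
\end{abstract}

\section{Introduction}

A real sequence of moments $c_n=c_{-n}$ gives rise to a linear functional
${\cal L}$ on Laurent polynomials, with ${\cal L}\{z^n\}=c_n$. Real monic
polynomials
\[
\Phi_n(z)=\sum_{s=0}^n W_{ns}z^s,\qquad W_{nn}=1,
\]
are called orthogonal with respect to ${\cal L}$ if
\begin{equation}\label{ort}
{\cal L}\{\Phi_n(z)\Phi_m(1/z)\}=h_n\,\delta_{nm}.
\end{equation}
Since the moments are even, the left side is symmetric in $n$ and $m$. Taking
$m\le n$ and expanding $\Phi_m(1/z)$, we see that \eqref{ort} follows from
\begin{equation}\label{ortmon}
{\cal L}\{\Phi_n(z)z^{-j}\}=h_n\,\delta_{nj},\qquad j=0,1,\dots,n.
\end{equation}

On the other hand, any real numbers $a_0,a_1,\dots$ (the reflection
parameters) generate real monic polynomials through the Szeg\H{o} recurrence
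\begin{equation}\label{rec}
\Phi_0(z)=1,\qquad \Phi_{n+1}(z)=z\Phi_n(z)-a_nz^n\Phi_n(1/z).
\end{equation}
When all $|a_n|<1$, Verblunsky's theorem says that these polynomials are
orthogonal for some positive measure on the unit circle \cite{Simon}, but it
gives no closed formula for the measure.

Zhedanov \cite{Zhe} discovered two families, the $\cn$- and
$\dn$-polynomials, for which the reflection parameters, the coefficients
$W_{ns}$ and the measure are all explicit, and the measure consists of point
masses on a dense subset of the circle. Tsujimoto and Zhedanov \cite{TZ} then
included them in a larger biorthogonal family, built from the elliptic
determinant of Frobenius.

Here we reprove the main result of \cite{Zhe}, namely its Theorems 1 and 2,
together with the formulas for $h_n$ and $W_{ns}$. The idea is to let the
exponent $j$ in \eqref{ortmon} vary continuously. The left side then turns
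out to be a product of Jacobi functions, with one factor vanishing at each of
$j=0,\dots,n-1$. We quote only three textbook facts about $\sn$, $\cn$ and
$\dn$ beyond their most basic properties: the addition theorem, the Fourier
series and, for the coefficients $W_{ns}$, the shift by $iK'$. No theorem on
orthogonal polynomials is used.

\section{An addition formula for the functions cn and dn}

Fix a modulus $0<k<1$. As usual, $K$ and $K'$ are the complete elliptic
integrals of the first kind with moduli $k$ and $\sqrt{1-k^2}$, and
$q=\exp(-\pi K'/K)$. The function $\sn$ is odd, and its real zeros are the
multiples of $2K$. The functions $\cn$ and $\dn$ are even and equal $1$ at the
origin. The addition theorem \cite[\S 22.21]{WW} states that
\begin{align*}
\cn(u-v)&=\frac{\cn u\cn v+\sn u\sn v\dn u\dn v}{1-k^2\sn^2u\sn^2v},\\
\dn(u-v)&=\frac{\dn u\dn v+k^2\sn u\sn v\cn u\cn v}{1-k^2\sn^2u\sn^2v}.
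\end{align*}
Subtract $\sn u\sn v$ times the second line from the first, and
$k^2\sn u\sn v$ times the first line from the second. The denominators cancel,
and we get the classical identities
\begin{equation}\label{two}
\begin{aligned}
\cn(u-v)-\cn u\cn v&=\sn u\sn v\dn(u-v),\\
\dn(u-v)-\dn u\dn v&=k^2\sn u\sn v\cn(u-v).
\end{aligned}
\end{equation}

In order to treat both families at once, let $f_0,f_1,f_2,\dots$ be one of the
two alternating sequences
\[
\cn,\dn,\cn,\dots\quad\mbox{(case C)},\qquad\qquad
\dn,\cn,\dn,\dots\quad\mbox{(case D)}.
\]
Put $\kappa_n=1$ if $f_n=\cn$, and $\kappa_n=k^2$ if $f_n=\dn$. Then
\eqref{two} becomes the single formula
\begin{equation}\label{add}
f_n(u-v)-f_n(u)f_n(v)=\kappa_n\sn u\,\sn v\;f_{n+1}(u-v).
\end{equation}

\section{Orthogonality of the cn- and dn-polynomials}

Let $w$ be any real number, and define $\Phi_n(z)$ by \eqref{rec} with
\begin{equation}\label{a}
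a_n=(-1)^nf_n(w(n+1)).
\end{equation}
In case C the reflection parameters are $\cn w,\,-\dn 2w,\,\cn 3w,\dots$, and
we obtain the polynomials $\Phi_n^{(C)}$ of \cite{Zhe}. In case D they are
$\dn w,\,-\cn 2w,\,\dn 3w,\dots$, and we obtain $\Phi_n^{(D)}$. We abbreviate
\[
p_n=\sn(w)\sn(2w)\cdots\sn(nw),\qquad
\mu_n=\kappa_0\kappa_1\cdots\kappa_{n-1},\qquad p_0=\mu_0=1.
\]
Thus $\mu_n=k^{2\lfloor n/2\rfloor}$ in case C, and
$\mu_n=k^{2\lceil n/2\rceil}$ in case D.

Let ${\cal L}$ have the moments $c_n=f_0(wn)$, and introduce the meromorphic
functions
\begin{equation}\label{F}
F_n(u)=\sum_{s=0}^nW_{ns}\,f_0(u-ws).
\end{equation}
Since $f_0$ is even, they interpolate the left side of \eqref{ortmon}:
\begin{equation}\label{FL}
F_n(wj)={\cal L}\{\Phi_n(z)z^{-j}\},\qquad j\in\mathbb Z.
\end{equation}

\begin{pr}\label{prod}
For every $n\ge0$,
\begin{equation}\label{Fprod}
F_n(u)=\mu_np_n\,f_n(u-wn)\prod_{j=0}^{n-1}\sn(u-wj).
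\end{equation}
\end{pr}
{\it Proof}. For $n=0$ both sides are $f_0(u)$. Replace each power $z^s$ in
\eqref{rec} by $f_0(u-ws)$. As $f_0$ is even, this gives
\begin{equation}\label{Frec}
F_{n+1}(u)=F_n(u-w)-a_nF_n(wn-u).
\end{equation}
Suppose that \eqref{Fprod} holds for $n$. Put $v=w(n+1)$ and
$G=\mu_np_n\prod_{j=1}^n\sn(u-wj)$. Since $\sn$ is odd and $f_n$ is even, the
two terms in \eqref{Frec} share the factor $G$:
\[
F_n(u-w)=G\,f_n(u-v),\qquad F_n(wn-u)=(-1)^nG\,f_n(u).
\]
Now $a_n=(-1)^nf_n(v)$, so by \eqref{add}
\[
F_{n+1}(u)=G\,\bigl(f_n(u-v)-f_n(u)f_n(v)\bigr)
=G\,\kappa_n\sn u\,\sn v\;f_{n+1}(u-v).
\]
This is \eqref{Fprod} for $n+1$. \hfill$\Box$

\medskip

It remains to write ${\cal L}$ as a measure, which we do as in \cite{Zhe}.
For real $u$, Jacobi's Fourier series \cite[\S 22.6]{WW} are
\begin{equation}\label{Four}
\cn u=\frac{\pi}{kK}\sum_{s=-\infty}^{\infty}
\frac{e^{i\pi u(s-1/2)/K}}{q^{s-1/2}+q^{1/2-s}},\qquad
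\dn u=\frac{\pi}{K}\sum_{s=-\infty}^{\infty}
\frac{e^{i\pi us/K}}{q^{s}+q^{-s}}.
\end{equation}
Accordingly, define points of the unit circle and positive summable weights by
\begin{align}
z_s&=e^{i\pi w(s-1/2)/K},&
\rho_s&=\frac{\pi}{kK}\,\frac1{q^{s-1/2}+q^{1/2-s}}&&\mbox{in case C},
\label{mC}\\
z_s&=e^{i\pi ws/K},&
\rho_s&=\frac{\pi}{K}\,\frac1{q^{s}+q^{-s}}&&\mbox{in case D}.\label{mD}
\end{align}

\begin{theorem}[Zhedanov]\label{main}
In both cases, the polynomials with reflection parameters \eqref{a} satisfy
\begin{equation}\label{result}
\sum_{s=-\infty}^{\infty}\rho_s\,\Phi_n(z_s)\Phi_m(1/z_s)=h_n\,\delta_{nm},
\qquad h_n=\mu_n\prod_{j=1}^n\sn^2(wj),
\end{equation}
for all $n,m\ge0$. If $w/K$ is irrational, then all $h_n$ are positive, and
the points $z_s$ are distinct and dense in the unit circle.
\end{theorem}
{\it Proof}. By \eqref{Fprod}, $F_n(wj)=0$ for $0\le j<n$, and
$F_n(wn)=\mu_np_n^2=h_n$. In view of \eqref{FL} this is \eqref{ortmon}, so
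\eqref{ort} holds. Putting $u=wn$ in \eqref{Four} gives
$c_n=\sum_s\rho_sz_s^n$ for all integers $n$, which turns \eqref{ort} into
\eqref{result}.

If $w/K$ is irrational, no factor of $h_n$ vanishes. Moreover the $z_s$ form
an orbit of the rotation through $\pi w/K$, an irrational multiple of $2\pi$,
so they are distinct and dense. \hfill$\Box$

\section{Explicit expression for the polynomials}

So far we have not needed the values of the coefficients $W_{ns}$. In
\cite{Zhe} these values are the definition of the polynomials. We now recover
them by comparing the poles of the two sides of \eqref{Fprod}.

\begin{pr}\label{coef}
If $w/K$ is irrational, then for $0\le s\le n$
\begin{equation}\label{W}
W_{ns}=(-1)^{n-s}f_{n+1}(w(n-s))\,E^n_s,\qquad
E^n_s=\frac{p_n}{p_s\,p_{n-s}}.
\end{equation}
\end{pr}
{\it Proof}. We have \cite[\S 22.34]{WW}
\[
\sn(u+iK')=\frac1{k\sn u},\quad
\cn(u+iK')=\frac{-i\dn u}{k\sn u},\quad
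\dn(u+iK')=\frac{-i\cn u}{\sn u}.
\]
Hence the substitution $u\to u+iK'$ turns \eqref{Fprod} into the partial
fraction expansion
\[
\sum_{j=0}^nW_{nj}\,\frac{f_1(u-wj)}{\sn(u-wj)}
=B_n\,\frac{f_{n+1}(u-wn)}{\prod_{j=0}^n\sn(u-wj)},
\]
where $B_n$ does not depend on $u$. Multiply by $\sn(u-ws)$ and let $u\to ws$.
Since $\sn(w(s-j))\ne0$ for $j\ne s$, we get
\[
W_{ns}=B_n\,\frac{f_{n+1}(w(n-s))}{(-1)^{n-s}p_s\,p_{n-s}}.
\]
The condition $W_{nn}=1$ gives $B_n=p_n$. \hfill$\Box$

\medskip

The numbers $E^n_s$ are the elliptic binomial coefficients of \cite{Zhe}.
Written out for even and odd $n$ in cases C and D, \eqref{W} gives the four
coefficient formulas of that paper.

\section{Special case: rational $w/K$ and regular polygons}

In Section 3 we never divided by $\sn(wj)$, so \eqref{result} holds for every
real $w$. The finite systems therefore need no limiting procedure.

\begin{pr}
Let $w=2KM/N$, where $M$ and $N\ge1$ are coprime integers. Then
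$h_0,\dots,h_{N-1}$ are positive, and for $0\le n,m<N$
\begin{equation}\label{fin}
\sum_{j=0}^{N-1}r_j\,\Phi_n(z_j)\Phi_m(1/z_j)=h_n\,\delta_{nm},\qquad
r_j=\sum_{l=-\infty}^{\infty}\rho_{j+lN}>0.
\end{equation}
Moreover $\Phi_N(z)=z^N-(-1)^M$ in case C, and $\Phi_N(z)=z^N-1$ in case D.
\end{pr}
{\it Proof}. Here $\sn(wj)=0$ exactly when $N$ divides $j$. So $h_n>0$ for
$n<N$, and $h_N=0$. By \eqref{mC} and \eqref{mD}, $z_{s+N}=z_s$, and
$z_0,\dots,z_{N-1}$ are the $N$ roots of $z^N=(-1)^M$ in case C and of $z^N=1$
in case D. Collecting equal points in \eqref{result} gives \eqref{fin}, in
fact for all $n$ and $m$. For $n=m=N$ it reads $\sum_jr_j|\Phi_N(z_j)|^2=0$.
Hence the monic polynomial $\Phi_N$ vanishes at these $N$ roots.
\hfill$\Box$

\medskip

Case C with $M=1$ and even $N$ is worked out in \cite[Section 7]{Zhe}, where
the series for $r_j$ is also summed in closed form. The remaining cases are
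indicated there in a remark.

\section{Remarks concerning earlier proofs}

The proof in \cite{Zhe} starts from \eqref{W}, which must therefore be known
in advance. Two Pascal-type rules for $E^n_s$ yield the recurrence
\eqref{rec}. A third rule and a pairwise cancellation, with even and odd $n$
treated separately, yield the single condition $j=0$ of \eqref{ortmon}. The
other conditions are obtained indirectly, by invoking the existence of an
orthogonality measure and identifying its moments. In the present proof
Proposition \ref{prod} gives all the conditions \eqref{ortmon} at once, and
\eqref{W} comes out as a consequence.

The approach of \cite{TZ} is more general. It writes the polynomials as
bordered Toeplitz determinants and evaluates the minors by the formula of
Frobenius. Since $F_n(u)$ is a ratio of two determinants of Frobenius type,
\eqref{Fprod} could also be extracted from that formula, and we do not claim
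it as a new elliptic identity. What we add is that for these two families it
follows directly from the Szeg\H{o} recurrence, and that the whole theorem can
be read from it.

The ingredients themselves are old. At the points $u=wj$, relation
\eqref{Frec} is the Schur algorithm \cite{Schur}, in the form used in linear
prediction to compute reflection parameters from correlations (see
\cite{YL}). The identities \eqref{two} are forms of the cosine laws of
spherical trigonometry, whose link with elliptic addition goes back to
Lagrange. In these terms Proposition \ref{prod} explains why the reflection
parameters alternate: each step of the Schur algorithm splits off one factor
$\sn$ and exchanges $\cn$ with $\dn$.

\end{document}
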